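# Twisted KZ Equations for Arbitrarily Many Twist Fields in WZW Orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive twisted Knizhnik-Zamolodchikov equations for the chiral sphere correlators of any number of twist fields, in every WZW orbifold by a finite group and at any non-critical level. The twists need not commute. The equations involve $\delta$ auxiliary variables, with $\delta$ fixed by the twists, and they are equivalent to the full set of Ward identities and equations of motion. For $\delta=0$ they are matrix equations, which include the known systems for two twist fields. In general no finite system exists without null vectors: already for four $\mathbb Z_2$ twist fields, the current algebra implies no linear ordinary differential equation. At positive integer level $k$ the correlators have degree at most $k$ in each auxiliary variable, and the system becomes finite. At these levels we also express the correlators of all inner-automorphic orbifolds, abelian or not, through ordinary KZ solutions and an isomonodromic tau function.

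## 1 Introduction

The *Knizhnik-Zamolodchikov (KZ) equations* [1] determine the chiral correlators of the WZW model $A_g$. Their extension to the *WZW orbifolds*

$$\frac{A_g(H)}{H},\qquad H\subset{\rm Aut}(g),\quad |H|<\infty \tag{1.1}$$

was begun by de Boer, Halpern and Obers [2], who found *twisted KZ equations* for the permutation and inner-automorphic orbifolds. Later work covered every sector of every WZW orbifold [3–5] and gave a vertex-algebraic derivation for general automorphisms [6]. The cyclotomic KZ equations [7] are of the same type. All these systems describe exactly *two* twist fields, placed at $0$ and $\infty$. They therefore see only a cyclic subgroup of $H$, and they do not describe interactions among twisted sectors.

With more twist fields, the known general results are existence theorems. Twisted conformal blocks carry a projectively flat connection [8, 9], of finite rank at positive integer level [10–12]. Tan [13] has shown that differential equations exist for abelian $H$ under cofiniteness assumptions, but reports that the twisted KZ equations could not be extended to this setting, even for finite abelian groups. For non-abelian $H$, Du [14] has obtained linear relations among four-point functions. Explicit correlators are known for free fields [15].

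In this paper we give the twisted KZ equations for any number of fields, with arbitrary twists $h_0,\dots,h_n$ generating a subgroup $\Gamma\subset H$. Their form is controlled by the *defect*

$$\delta=\tfrac12\sum_{i=0}^n(\dim g-\dim g^{h_i})-(\dim g-\dim g^\Gamma), \tag{1.2}$$

where superscripts denote invariant subalgebras. The defect vanishes for two twist fields. We obtain:

- The *general twisted KZ system* (Sec. 5)
$$\partial_iA(z,u)=W_i(z,u,\partial_u)\,A(z,u),\qquad u=(u_1,\dots,u_\delta), \tag{1.3}$$
together with its global Ward identities. Here $A(z,0)$ is the correlator of the primary fields. The operators $W_i$ are given in (5.3). They have order at most two, with coefficients rational in $u$ and algebraic in $z$. The system is flat, and its solutions correspond bijectively to correlators.
- A *finite form* of the system at positive integer level (Subsec. 5.4). For simple $g$ it has $(k+1)^\delta$ components for each choice of primary states.
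- An *obstruction* (Subsec. 6.3), which shows that in the absence of null vectors there is in general no finite system.
- The *solution of all inner-automorphic orbifolds* at positive integer level in terms of untwisted correlators (Sec. 7).

Several ideas are borrowed. Auxiliary variables which absorb current zero modes were introduced for untwisted models at higher genus by Bernard [16], and developed in general coordinates by Felder [17]. Nilpotent currents and Hecke parameters were used in that setting in Refs. [18, 19]. Hong and Kumar [20] showed that a gauge transformation identifies inner-twisted and untwisted blocks on a fixed curve; Sec. 7 adds the dependence on the positions. The link between twist fields and tau functions is known for free fields [21].

We treat left movers on the sphere and work locally in the positions of the fields.

## 2 The General Twist-Field Correlator

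### 2.1 Notation

Let $g=\oplus_I g^I$ be complex semisimple, with invariant form $\eta=\oplus_I\eta_I$ normalized so that long roots have length squared two. The metric and the inverse inertia tensor are

$$G=\oplus_I k_I\eta_I,\qquad L=\sum_I\frac{\eta_I^{-1}}{2(k_I+\tilde h_I)}=\sum_\alpha b_\alpha\otimes b^\alpha . \tag{2.1}$$

Here $\tilde h_I$ are the dual Coxeter numbers and $k_I\ne-\tilde h_I$ are complex levels. The last equality defines $b^\alpha$ for any basis $b_\alpha$ of $g$. The group $H$ preserves $G$.

Fields sit at distinct points $z_1,\dots,z_n\in\mathbb C$ and at $z_0=\infty$. We write $t_i=z-z_i$, $t_0=1/z$, $z_{ij}=z_i-z_j$ and $\partial_i=\partial/\partial z_i$.

Fix a monodromy representation of the punctured sphere with image $\Gamma\subset H$, and keep it constant as the points move. Choose a branch near each $z_i$, and let $h_i$ be the monodromy around $t_i=0$ on this branch. An untwisted field has $h_i=1$. The residual symmetry algebra is $\mathfrak s=g^\Gamma$.

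A *twisted function* is a $\Gamma$-equivariant rational map to $g$ from the associated Galois cover, viewed as a multivalued function of $z$. Near $z_i$ it has an expansion

$$X=\sum_r X_{i,r}\,t_i^{\,r},\qquad h_iX_{i,r}=e^{2\pi ir}X_{i,r}. \tag{2.2}$$

The terms with $r<0$ form its *principal part*. It is *regular* at $z_i$ if they are absent.

### 2.2 The Twisted Sectors

The twisted current algebra at $z_i$ consists of the formal series (2.2) and a central unit. Its modes are $x(r)=x\,t_i^r$, and its bracket is

$$[Y,Y']^{\wedge}=[Y,Y']+{\rm Res}\,G(dY,Y'). \tag{2.3}$$

Let $V_i$ be a finite-dimensional representation of the zero modes, annihilated by the positive modes, and let $M_i$ be the induced module. Any module generated by these primary states is a quotient of $M_i$, so its correlators are among those studied below. We put $M=\otimes_iM_i$ and $V=\otimes_iV_i$.

When working at $z_i$ we choose the basis in (2.1) so that $h_ib_\alpha=e^{2\pi i\theta_\alpha}b_\alpha$ with $0\le\theta_\alpha<1$. The twisted affine-Sugawara construction gives (Ref. [2], Subsecs. 5.3 and 6.1)

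$$L_{-1}=\sum_\alpha\Big\{\sum_{r\in\theta_\alpha+\mathbb Z}:b_\alpha(r)\,b^\alpha(-1-r):-\;\theta_\alpha[b_\alpha,b^\alpha](-1)\Big\},\qquad [L_{-1},Y]=-\partial_tY . \tag{2.4}$$

The ordering moves $b_\alpha(r)$ to the right when $r\ge0$. Define

$$Y_\alpha=b_\alpha t_i^{\theta_\alpha-1},\qquad Y^\alpha=b^\alpha t_i^{-\theta_\alpha}. \tag{2.5}$$

On a primary state $v$, Eq. (2.4) then reads

$$L_{-1}v=2\sum_{\theta_\alpha=0}Y_\alpha\,b^\alpha v+\sum_{\theta_\alpha>0}\Big(Y_\alpha Y^\alpha-\theta_\alpha[b_\alpha,b^\alpha](-1)\Big)v . \tag{2.6}$$

The product of two negative modes occurs only at a twist field. It is the origin of the second-order terms in (1.3).

### 2.3 Ward Identities and Equations of Motion

Let $\mathcal A$ be the Lie algebra of twisted functions with poles only at the marked points. It acts on $M$ by the sum of its local expansions, since the central terms cancel by the residue theorem. As in Refs. [8, 9], a *correlator* is a family $\Psi(z)\in M^*$, holomorphic on each state, such that

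$$\Psi(Xm)=0,\qquad X\in\mathcal A,\ m\in M, \tag{2.7a}$$

$$\nabla_i\Psi\equiv\partial_i\Psi-\Psi\circ L_{-1}^{(i)}=0,\qquad i=1,\dots,n. \tag{2.7b}$$

A functional which obeys (2.7a) will be called *invariant*.

The $\nabla_i$ commute, because the operators $L_{-1}^{(i)}$ are independent of $z$ and act on different factors. They also preserve invariance. To check this, take a holomorphic family $X$ and differentiate $\Psi(Xm)=0$. At fixed local coordinates, the derivative of the expansions of $X$ is $\partial_iX$ plus an extra term $\partial_{t_i}X$ at $z_i$. The commutator in (2.4) cancels the extra term, leaving

$$(\nabla_i\Psi)(Xm)=-\Psi\big((\partial_iX)m\big)-\Psi\big(XL^{(i)}_{-1}m\big)=0 . \tag{2.8}$$

We will also insert vacuum modules at further fixed points $w_a$. Principal parts at these points can be prescribed freely, since poles are allowed at $z_0$. The enlarged tensor product is therefore the module induced from $M$ to the enlarged algebra $\mathcal A$, so each invariant functional has a unique invariant extension. By uniqueness, extension commutes with $\nabla_i$. We keep the symbols $\Psi$, $M$ and $\mathcal A$ for the enlarged objects.

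## 3 The Twisted Cauchy Kernel

### 3.1 The Defect

The regular germs of twisted functions form a vector bundle on the sphere, with local basis $b_\alpha t_i^{\theta_\alpha}$ at $z_i$. Its degree is minus the sum of the exponents $\theta_\alpha$ over all points. Because $h_i$ preserves $\eta$, the non-zero exponents are symmetric under $\theta\to1-\theta$. The degree is thus $-\frac12\sum_i(\dim g-\dim g^{h_i})$.

By the Birkhoff-Grothendieck theorem the bundle is $\oplus_\beta\mathcal O(-d_\beta)$. In other words, there are twisted functions $f_\beta$ which form a basis of regular germs at each finite point, while the $z^{-d_\beta}f_\beta$ form one at infinity.

An everywhere regular twisted function is holomorphic on the compact cover, and hence is a constant in $\mathfrak s$. It follows that $d_\beta\ge0$, and that exactly $\dim\mathfrak s$ of the $d_\beta$ vanish. We take the corresponding $f_\beta$ to be a basis of $\mathfrak s$, and the others to be $\eta$-orthogonal to $\mathfrak s$.

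Let $f^\beta$ be the $\eta$-dual basis. The twisted one-forms which are holomorphic on the cover are those with all exponents greater than $-1$. They form the space

$$\Omega={\rm span}\{z^jf^\beta(z)\,dz:\ 0\le j\le d_\beta-2\}. \tag{3.1}$$

Its dimension is $\sum_\beta d_\beta-(\dim g-\dim\mathfrak s)$, which is the defect (1.2).

By Serre duality, a collection $P$ of principal parts belongs to a twisted function if and only if

$$\langle\omega,P\rangle\equiv\sum{\rm Res}\,\eta(\omega,P)=0\qquad\text{for all }\omega\in\Omega. \tag{3.2}$$

The usual derivation of KZ equations removes each negative mode by a Ward identity. For $\delta>0$, Eq. (3.2) prevents this.

### 3.2 Auxiliary Points

By a *long root vector* we mean a conjugate of a highest root vector of a simple ideal. These vectors span $g$, and each satisfies

$$\eta(e,e)=0,\qquad [e,[e,y]]=-2\eta(e,y)\,e\qquad(y\in g). \tag{3.3}$$

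Choose distinct unmarked points $w_1,\dots,w_\delta$, a branch at each, and long root vectors $e_a$, such that the functionals $\omega\mapsto\eta(e_a,\omega(w_a))$ form a basis of $\Omega^*$. This can be done one point at a time. If $\omega\ne0$ is annihilated by the functionals chosen so far, pick a new point where $\omega\neq0$, and a long root vector which pairs non-trivially with it there. The condition persists when the $z_i$ move slightly.

Let $\omega^a$ be the dual basis of $\Omega$, and let $k_a$ be the level of the ideal containing $e_a$. We put $t_a=z-w_a$ and write $X_{a,m}$ for Laurent coefficients at $w_a$.

For principal parts $P$ at the finite marked points, define

$$P'=P-\sum_a\langle\omega^a,P\rangle\,\frac{e_a}{t_a}, \tag{3.4a}$$

$$S[P](z)=\sum_\beta f_\beta(z)\sum_{p}\ {\rm Res}_{\zeta=p}\ \frac{\eta\big(f^\beta(\zeta),P'(\zeta)\big)}{z-\zeta}\,d\zeta , \tag{3.4b}$$

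where $p$ runs over those points. Then *$S[P]$ is the unique twisted function which has principal parts $P'$, is regular at infinity, and has vanishing $\mathfrak s$-component there.*

Indeed, each residue in (3.4b) is the principal part of the single-valued function $\eta(f^\beta,P')$, so $S[P]$ has the stated poles. At large $z$, expand $(z-\zeta)^{-1}=\sum_j\zeta^jz^{-j-1}$. The terms with $j\le d_\beta-2$ drop out because $\langle\Omega,P'\rangle=0$. The coefficient of $f_\beta$ is therefore $O(z^{-\max(d_\beta,1)})$, as required. Two solutions differ by a constant in $\mathfrak s$, which the normalization sets to zero.

The covers form an algebraic family over a finite cover of configuration space (see e.g. Ref. [14]). On this family $S[P]$ solves a linear problem of constant rank. Its expansion coefficients are therefore holomorphic and algebraic in the $z_i$, even where the integers $d_\beta$ jump.

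## 4 Coherent Insertions

### 4.1 Action of the Currents

At the auxiliary points we insert the formal series

$$|u\rangle=\bigotimes_{a=1}^\delta\exp\big(u_a\,e_a(-1)\big)|0\rangle . \tag{4.1}$$

Consider one factor, drop the label $a$, and put $E=e(-1)$. By (2.3) and (3.3), conjugation by $e^{uE}$ terminates at second order:

$$e^{-uE}\,y(m)\,e^{uE}=y(m)-u[e,y](m-1)+\eta(e,y)\big(ku\,\delta_{m,1}-u^2e(m-2)\big). \tag{4.2}$$

This gives three identities:

$$y(m)|u\rangle=0\qquad(m\ge2), \tag{4.3a}$$

$$y(1)|u\rangle=\eta(e,y)\,(ku-u^2\partial_u)|u\rangle, \tag{4.3b}$$

$$\big(y(0)+\Pi(y)\big)|u\rangle=0,\qquad \Pi(y)\equiv\frac{u\,[e,y]}{t}-\frac{u^2\,\eta(e,y)\,e}{t^2}. \tag{4.3c}$$

The first two follow by applying (4.2) to the vacuum and using $E|u\rangle=\partial_u|u\rangle$. For the third, conjugate each of its terms. The multiples of $[e,y](-1)|0\rangle$ cancel, and the coefficient of $u^2\eta(e,y)e(-2)|0\rangle$ is $-1+2-1=0$.

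We call a twisted function $X$, depending on $u$, *adapted* if its principal part at each $w_a$ has the form

$$\Pi_a(X_{a,0})+c_a(X)\,\frac{e_a}{t_a} \tag{4.4}$$

for some scalars $c_a(X)$. By (4.3), an adapted function acts on $|u\rangle$ as a first-order differential operator.

For a zero mode $y$ at $z_j$ and $B\in V^*$, let $(T_j(y)B)(v)=B(y^{(j)}v)$. To each adapted $X$ we associate the operator

$$\mathcal D(X)=\sum_{j=0}^nT_j(X_{j,0})+\sum_{a=1}^\delta\Big[c_a(X)\,\partial_{u_a}+\eta(e_a,X_{a,1})\big(k_au_a-u_a^2\partial_{u_a}\big)\Big] \tag{4.5}$$

on $V^*[[u]]$.

### 4.2 Dressing

Adapted functions are obtained by one matrix inversion. Define a matrix $K(u)$, acting on $\xi=(\xi_1,\dots,\xi_\delta)\in g^{\oplus\delta}$, by

$$(K(u)\xi)_a=S\Big[\sum_{a'}\Pi_{a'}(\xi_{a'})\Big]_{a,0}. \tag{4.6}$$

Its entries are polynomials of degree at most two, and $K(0)=0$.

Let $F$ be a twisted function whose principal part at each $w_a$ is a multiple of $e_a/t_a$. Its *dressing* is

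$$F^u=F+S\Big[\sum_a\Pi_a(\xi_a)\Big],\qquad \xi=\big(1-K(u)\big)^{-1}\big(F_{a,0}\big)_{a=1}^{\delta}. \tag{4.7}$$

The constant term of $F^u$ at $w_a$ is $F_{a,0}+(K\xi)_a=\xi_a$, so $F^u$ is adapted. It has the same principal parts as $F$ at all the $z_j$. It is rational in $u$ and reduces to $F$ at $u=0$.

## 5 The General Twisted KZ System

### 5.1 The Equations

To a correlator $\Psi$ we associate the generating function

$$A(z,u)(v)=\Psi\big(v\otimes|u\rangle\big),\qquad v\in V. \tag{5.1}$$

Its value at $u=0$ is the correlator of the primary fields. For a principal part $Y$ at $z_i$, define the first-order operator

$$\ell_i(Y)=-\mathcal D\big(S[Y]^u\big). \tag{5.2}$$

With $Y_\alpha$ and $Y^\alpha$ as in (2.5), let $X_{\alpha,s}$ be the coefficient of $t_i^s$ in $S[Y_\alpha]^u$. The *general twisted KZ system* is

$$\partial_iA=W_iA\quad(i=1,\dots,n),\qquad\qquad\mathcal D(x^u)A=0\quad(x\in\mathfrak s), \tag{5.3a}$$

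$$W_i=2\sum_{\theta_\alpha=0}T_i(b^\alpha)\,\ell_i(Y_\alpha)+\sum_{\theta_\alpha>0}\Big[\ell_i(Y_\alpha)\,\ell_i(Y^\alpha)-C_\alpha-\theta_\alpha\,\ell_i\big([b_\alpha,b^\alpha]t_i^{-1}\big)\Big], \tag{5.3b}$$

$$C_\alpha=\sum_{0\le s<\theta_\alpha}\ell_i\big([X_{\alpha,s},b^\alpha]\,t_i^{s-\theta_\alpha}\big)+T_i\big([X_{\alpha,\theta_\alpha},b^\alpha]\big)+\theta_\alpha\,G\big(X_{\alpha,\theta_\alpha},b^\alpha\big). \tag{5.3c}$$

When the argument of $\ell_i$ depends on $u$, its $u$-dependent coefficients stand to the left of the derivatives. The second set of equations in (5.3a) are the global Ward identities. Our main result is the following.

*For any finite $H$, any twists and any non-critical levels, the map $\Psi\mapsto A$ is a bijection from the correlators (2.7) onto the solutions of (5.3) in $V^*[[u]]$ with coefficients holomorphic in $z$. The operators $\partial_i-W_i$ preserve the solutions of the global Ward identities and commute on them.*

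In particular, when $\mathfrak s=0$ the relations $[\partial_i-W_i,\partial_j-W_j]=0$ hold as operator identities. The next two subsections give the proof.

### 5.2 Derivation

Let $\Psi$ be any invariant functional. All identities below hold order by order in $u$.

For $x\in\mathfrak s$, the function $x^u$ is adapted and regular at every $z_j$. Its Ward identity on $v\otimes|u\rangle$ is therefore $\mathcal D(x^u)A=0$.

For an operator $O$ acting at $z_i$, write $A_O(v)=\Psi(Ov\otimes|u\rangle)$. Let $Y$ be a principal part at $z_i$, and put $X=S[Y]^u$. Near $z_i$ we have $X=Y+X^+$ with $X^+$ regular, and $X$ is regular at the other $z_j$. The Ward identity of $X$ on $v\otimes|u\rangle$ reads $A_Y+\mathcal D(X)A=0$, that is,

$$A_Y=\ell_i(Y)A. \tag{5.4}$$

Now apply the same $X$ to $Y'v\otimes|u\rangle$, where $Y'$ is a second principal part at $z_i$. The only change is at $z_i$, where

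$$X^+Y'v=[X^+,Y']^\wedge v+Y'X_{i,0}\,v .$$

The Ward identity becomes $A_{YY'}+A_{[X^+,Y']^\wedge}+\mathcal D(X)A_{Y'}=0$. With (5.4), this gives

$$A_{YY'}=\ell_i(Y)\,\ell_i(Y')A-A_{[X^+,Y']^\wedge}. \tag{5.5}$$

Take $Y=Y_\alpha$ and $Y'=Y^\alpha$ with $\theta_\alpha>0$. The positive modes of the commutator annihilate $v$. Its negative modes, its zero mode and its central term give the three terms of $C_\alpha A$.

Substituting (5.4) and (5.5) into (2.6), we find $A_{L_{-1}}=W_iA$. For any holomorphic family of invariant functionals we thus have

$$(\nabla_i\Psi)\big(v\otimes|u\rangle\big)=\big((\partial_i-W_i)A\big)(v). \tag{5.6}$$

Hence every correlator solves (5.3).

### 5.3 Completeness and Flatness

We show in App. A that, at fixed $z$, the map $\Psi\mapsto A$ is a bijection from invariant functionals onto solutions of the global Ward identities, and that its inverse is holomorphic in $z$.

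A solution $A$ of (5.3) therefore comes from a unique holomorphic family of invariant functionals $\Psi$. By (2.8), $\nabla_i\Psi$ is invariant. By (5.6) its generating function vanishes, so $\nabla_i\Psi=0$. This proves the bijection.

Eq. (5.6) also identifies $\partial_i-W_i$, acting on solutions of the global Ward identities, with $\nabla_i$ acting on invariant functionals. The remaining assertions then follow from Subsec. 2.3.

### 5.4 The Finite System at Integer Level

Suppose that the $k_I$ are positive integers and that the fields lie in twisted modules of the simple affine vertex algebra, as they do in the unitary WZW orbifolds. For simple $g$ these are the integrable modules [22]. For every long root vector $e\in g^I$, the states $e(-1)^m|0\rangle$ with $m>k_I$ then have vanishing vertex operators in each sector.

We use one standard property of correlators [8]. If a state $\nu$ of the vacuum module is inserted at $w$, the result continues analytically in $w$, and its expansion at $z_i$ is obtained by applying the vertex operator of $\nu$ to the state at $z_i$.

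For $\nu=e_a(-1)^m|0\rangle$ with $m>k_a$ this expansion vanishes, so the insertion vanishes identically. Therefore *$A$ is a polynomial of degree at most $k_a$ in $u_a$.*

Write $A=\sum_{\mathbf m}A_{\mathbf m}u^{\mathbf m}$, and let $(W_i)_{\mathbf m\mathbf m'}\in{\rm End}(V^*)$ be the coefficient of $u^{\mathbf m}$ in the Taylor series of $W_iu^{\mathbf m'}$. Then (5.3) gives the closed system

$$\partial_iA_{\mathbf m}=\sum_{\mathbf m'}(W_i)_{\mathbf m\mathbf m'}(z)\,A_{\mathbf m'},\qquad 0\le m_a,\,m'_a\le k_a . \tag{5.7}$$

Its coefficients are algebraic in $z$, and its unknowns determine all correlators of descendants. In particular,

$$\dim\{\text{correlators}\}\le\dim V\prod_{a=1}^\delta(k_a+1). \tag{5.8}$$

As with the ordinary KZ equations at integer level, the physical correlators generally fill a proper subspace of this finite-dimensional space. We do not claim that the truncated system (5.7) is flat outside that subspace.

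## 6 Examples

### 6.1 Abelian Twists

For abelian $\Gamma$ all the input is elementary. Let $b_\alpha$ be a common eigenbasis, with exponents $\theta_{j\alpha}$ at $z_j$. Then

$$f_\alpha=b_\alpha\,\varphi_\alpha(z),\qquad\varphi_\alpha(z)=\prod_{j=1}^n(z-z_j)^{\theta_{j\alpha}},\qquad d_\alpha=\sum_{j=0}^n\theta_{j\alpha}. \tag{6.1}$$

With these data, (5.3) supplies the twisted KZ equations for every finite abelian group.

We write them out when $\delta=0$, which means that all $d_\alpha\le1$. Let the twist fields and the field at infinity be scalar (trivial $V_j$), and let $\mu,\nu$ label the untwisted primaries. There is no dressing, and

$$S[Y_\alpha]=\frac{b_\alpha\,\varphi_\alpha(z)}{\varphi_{\alpha,i}\,(z-z_i)},\qquad\varphi_{\alpha,i}=\prod_{j\ne i}z_{ij}^{\theta_{j\alpha}} . \tag{6.2}$$

Here and below $j$ runs over the finite twist points. For an untwisted field $\mu$ and a twist field $i$, Eq. (5.3) gives

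$$W_\mu=2\sum_\alpha T_\mu(b^\alpha)\Big[\sum_{\nu\ne\mu}\frac{\varphi_\alpha(z_\nu)}{\varphi_\alpha(z_\mu)}\frac{T_\nu(b_\alpha)}{z_{\mu\nu}}-\sum_j\frac{\theta_{j\alpha}}{z_{\mu j}}\,T_\mu(b_\alpha)\Big], \tag{6.3a}$$

$$W_i=\sum_{\theta_{i\alpha}>0}\Big[\ell_i(Y_\alpha)\ell_i(Y^\alpha)-\theta_{i\alpha}\sum_\mu\frac{T_\mu([b_\alpha,b^\alpha])}{z_{i\mu}}-G(b_\alpha,b^\alpha)\sum_{j\ne i}\frac{\theta_{i\alpha}\theta_{j\alpha}}{z_{ij}}\Big], \tag{6.3b}$$

$$\ell_i(Y_\alpha)=\sum_\mu\frac{\varphi_\alpha(z_\mu)}{\varphi_{\alpha,i}}\,\frac{T_\mu(b_\alpha)}{z_{i\mu}} . \tag{6.3c}$$

The operator $\ell_i(Y^\alpha)$ is given by (6.3c) with $b^\alpha$ and its exponents in place of $b_\alpha$.

The defect can also vanish for non-abelian $\Gamma$. For $g=\mathfrak{sl}(2)$, with $N$ twist fields and non-cyclic $\Gamma$, Eq. (1.2) gives $\delta=N-3$. Three twist fields generating a dihedral, tetrahedral, octahedral or icosahedral group, together with any number of primaries, thus obey a flat matrix system.

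### 6.2 Consistency Checks

With twist fields only at $0$ and $\infty$ we have $\varphi_\alpha=z^{\theta_\alpha}$. Then (6.3a) is the connection of Ref. [2], Subsec. 8.2, and of Refs. [3–5], with $\theta_\alpha=\bar n(r)/\rho(\sigma)$.

The twist-field equation (6.3b) can be tested against conformal invariance. A scalar twist field has weight $\Delta=\frac12\sum_\alpha\theta_\alpha(1-\theta_\alpha)G(b_\alpha,b^\alpha)$.

- For two such fields at $z_1,z_2$ and nothing else, (6.3b) gives $W_1=-2\Delta/z_{12}$. Hence $A\propto z_{12}^{-2\Delta}$.
- For the three non-trivial twists of $\mathbb Z_2\times\mathbb Z_2$ on $\mathfrak{sl}(2)$ we have $\Delta=k/(8(k+2))$, and (6.3b) gives $W_1=-\Delta(z_{12}^{-1}+z_{13}^{-1})$. Hence $A\propto(z_{12}z_{13}z_{23})^{-\Delta}$.

Both have the form required by conformal invariance.

### 6.3 Four Twist Fields and the Need for Auxiliary Variables

One may ask whether some other finite set of correlators closes at arbitrary level. In general none does. Define a quadratic form on $\Omega$ by

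$$q_i(\omega)=\sum_{\theta_\alpha>0}\langle\omega,Y_\alpha\rangle\langle\omega,Y^\alpha\rangle . \tag{6.4}$$

The following statement is proved in App. B.

*If $q_i\ne0$ and $v\in V$ does not lie in $\mathfrak sV$, then the states $(L_{-1}^{(i)})^mv$, $m\ge0$, are linearly independent modulo $\mathcal AM$.*

The numbers $\Psi((L^{(i)}_{-1})^mv)$ can then be chosen arbitrarily at a given configuration. Since the $\nabla_j$ commute and preserve invariance, each choice extends to a formal power series solution of (2.7). For this solution the chosen numbers are the derivatives $\partial_i^m\Psi(v)$. Consequently (2.7) implies no linear ordinary differential equation in $z_i$ for $\Psi(v)$. Nor does it imply a finite closed linear system containing $\Psi(v)$, since such a system would give an ordinary differential equation.

As an example, let $h$ be any involution, with $(-1)$-eigenspace $\mathfrak m\ne0$. Place scalar $h$-twist fields at $z_1,\dots,z_4$ and the vacuum at infinity. With $y^2=\prod_j(z-z_j)$ we have

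$$\Omega=\{x\,dz/y:\ x\in\mathfrak m\},\qquad q_i(x\,dz/y)=\frac{\sum_\alpha\eta(b_\alpha,x)\,\eta(b^\alpha,x)}{\prod_{j\ne i}z_{ij}} . \tag{6.5}$$

The numerator is non-degenerate on $\mathfrak m$, so the obstruction occurs in every $\mathbb Z_2$ WZW orbifold. Any finite system for this four-point function must use null vectors, as (5.7) does.

## 7 The Inner-Automorphic Orbifolds

### 7.1 Relation to Untwisted Correlators

Let $\Gamma$ be any finite subgroup of the adjoint group $G_{\rm ad}$. It need not lie in a torus. Take positive integer levels and irreducible integrable modules.

We show in App. C that there is a holomorphic family of multivalued functions $\Phi(z)\in G_{\rm ad}$, with the given monodromy acting on the left, such that near each marked point

$$\Phi=t_i^{\lambda_i}\,\gamma_i(t_i),\qquad e^{2\pi i\lambda_i}=h_i,\qquad\gamma_0(0)=1 . \tag{7.1}$$

Here the $\gamma_i$ are holomorphic and the $\lambda_i\in g$ are constant and semisimple. The logarithmic derivatives of $\Phi$ are single-valued, and (7.1) fixes their poles and their behavior at infinity:

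$$\Phi^{-1}\partial_z\Phi=\sum_{i=1}^n\frac{R_i}{z-z_i},\qquad\Phi^{-1}\partial_j\Phi=-\frac{R_j}{z-z_j},\qquad R_i=\gamma_i(0)^{-1}\lambda_i\gamma_i(0). \tag{7.2}$$

The $R_i$ thus solve the Schlesinger equations. The one-form

$$d\log\tau=\sum_{1\le i<j\le n}G(R_i,R_j)\,d\log z_{ij} \tag{7.3}$$

is then closed [23]. For simple $g$, $\tau$ is the $k$-th power of the Jimbo-Miwa-Ueno tau function.

By spectral flow [24, 2], the twisted module at $z_i$ is realized on an untwisted integrable module $M_i^0$. For an untwisted Laurent series $Y$, the dictionary is

$$t^{\lambda_i}Yt^{-\lambda_i}\ \longmapsto\ Y-{\rm Res}\,G(\lambda_i\,dt/t,\,Y),\qquad L_{-1}\ \longmapsto\ L^0_{-1}-\lambda_i(-1). \tag{7.4}$$

After a local lift to the simply connected group, $\gamma_i(t)$ acts on $M_i^0$ by an operator $\hat\gamma_i$. Put $\hat\gamma=\otimes_i\hat\gamma_i$.

*The orbifold correlators are precisely*

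$$\Psi=\tau\;\Psi^0\circ\hat\gamma^{-1}, \tag{7.5}$$

*where $\Psi^0$ runs over the untwisted correlators of the modules $M^0_i$.*

On primary states $v_i$ of the untwisted modules this reads

$$\Psi(\otimes_iv_i)=\tau(z)\,\Psi^0\big(\otimes_i\gamma_i(0)^{-1}v_i\big), \tag{7.6}$$

where $\Psi^0$ solves the ordinary KZ equations. For two twist fields one has $\Phi=z^{\lambda}$ and constant $\tau$. Then (7.6) is the solution of Ref. [2], Subsec. 10.6, with $\lambda=-\sigma d$.

### 7.2 Verification

The twisted functions are $X=\Phi Y\Phi^{-1}$ with $Y$ rational. On $M_i^0$ we have

$$\hat\gamma_iY\hat\gamma_i^{-1}=\gamma_iY\gamma_i^{-1}+{\rm Res}\,G(\gamma_i^{-1}d\gamma_i,Y). \tag{7.7}$$

Together with (7.4), this shows that $X$ acts at $z_i$ as

$$\hat\gamma_iY\hat\gamma_i^{-1}-{\rm Res}_{z_i}G(\Phi^{-1}d\Phi,Y).$$

The residues sum to zero, so $\Psi$ is invariant if and only if $\Psi^0$ is.

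For the equations of motion, let $B_j$ be the Laurent expansion of $\Phi^{-1}\partial_z\Phi$ at $z_j$, acting on $M_j^0$. Explicitly,

$$B_j=\gamma_j^{-1}\gamma_j'+\gamma_j^{-1}\lambda_j\gamma_j/t_j .$$

Eq. (7.7) and the commutator in (2.4) give

$$\hat\gamma_j^{-1}\big(L^0_{-1}-\lambda_j(-1)\big)\hat\gamma_j=L^0_{-1}-B_j+\kappa_j,\qquad\kappa_j=G\big(R_j,(\gamma_j^{-1}\gamma_j')(0)\big). \tag{7.8}$$

The constant term of $B_j$ differs from $(\gamma_j^{-1}\gamma_j')(0)$ by a commutator with $R_j$, which is $G$-orthogonal to $R_j$. By (7.2) and (7.3), therefore,

$$\kappa_j=\sum_{i\ne j}\frac{G(R_j,R_i)}{z_{ji}}=\partial_j\log\tau . \tag{7.9}$$

Next differentiate (7.1) at fixed $t_i$. We find that $\gamma_i^{-1}\partial_j\gamma_i$ is the expansion of $-R_j/(z-z_j)$ at $z_i$, with an extra term $B_j$ when $i=j$. The rational function drops out by the Ward identity of $\Psi^0$. Hence

$$\partial_j\Psi=\tau\,\big(\partial_j\Psi^0+\kappa_j\Psi^0-\Psi^0\circ B_j\big)\circ\hat\gamma^{-1}. \tag{7.10}$$

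Comparison with (7.8) gives $\nabla_j\Psi=\tau\,(\nabla^0_j\Psi^0)\circ\hat\gamma^{-1}$, where $\nabla^0_j$ is the untwisted connection. This proves (7.5).

## Appendix A. Reduction to the Auxiliary States

Let $\mathfrak L$ be the sum of the current algebras at all marked points, with their central units identified. Let $\mathfrak L_+$ consist of the regular series and the center, and let $\mathfrak L_-$ consist of the principal parts. Then $M$ is induced from the $\mathfrak L_+$-module $V$. Denote by $M_{\le d}$ the span of products of at most $d$ elements of $\mathfrak L$ applied to $V$. This filtration is preserved by $\mathfrak L_+$.

Split $\mathcal A=\mathcal A'\oplus\mathfrak s$, where the $\mathfrak s$-component of an element of $\mathcal A'$ has no constant term at infinity. We have $\mathcal A\cap\mathfrak L_+=\mathfrak s$. By (3.2), any subspace $Z\subset\mathfrak L_-$ which pairs perfectly with $\Omega$ gives a decomposition of vector spaces

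$$\mathfrak L=\mathcal A'\oplus Z\oplus\mathfrak L_+ . \tag{A.1}$$

Let $N\simeq{\rm Sym}(Z)\otimes V$ be the span of symmetrized monomials in $Z$ applied to $V$. Fix an ordered basis of $\mathcal A'$. The Poincaré-Birkhoff-Witt theorem gives $M=N\oplus M'$, where $M'$ is spanned by the ordered monomials $X_1\cdots X_p\,n$ with $p\ge1$ and $n\in N$. The projection $\pi:M\to N$ preserves the filtration. We claim that

$$\mathcal AM=M'+\mathfrak sN,\qquad\text{and hence}\qquad M/\mathcal AM\simeq N/\pi(\mathfrak sN). \tag{A.2}$$

The right side of the first equation is clearly contained in the left. For the converse, we show by induction on $d$ that $\mathcal AM_{\le d}\subset M'+\mathfrak sN$. Let $m=X_1\cdots X_p\,n$ be a basis monomial of degree $d$.

- If $X\in\mathcal A'$ is a basis element, reordering $Xm$ gives an element of $M'$ plus commutator terms in $\mathcal AM_{\le d-1}$.
- If $x\in\mathfrak s$ and $p\ge1$, write $m=X_1m'$. Then $xm=[x,X_1]m'+X_1(xm')$ lies in $\mathcal AM_{\le d-1}$.
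- If $x\in\mathfrak s$ and $p=0$, then $xm\in\mathfrak sN$.

This proves (A.2).

Now take $Z={\rm span}\{e_a(-1)\}$, so that $N$ is spanned by the Taylor coefficients of the states $v\otimes|u\rangle$. The Taylor coefficients of $x^u-x$ lie in $\mathcal A'$. Moreover, $x^u$ maps $v\otimes|u\rangle$ into $N[[u]]$, by (4.3). Hence

$$\pi\big(x(v\otimes|u\rangle)\big)=x^u(v\otimes|u\rangle). \tag{A.3}$$

A functional on $N$ therefore annihilates $\pi(\mathfrak sN)$ exactly when its generating function satisfies $\mathcal D(x^u)A=0$ for all $x\in\mathfrak s$. Its unique invariant extension is its composition with $\pi$. On any given state, $\pi$ involves finitely many applications of the decomposition (A.1), which is holomorphic in $z$. This is the statement used in Subsec. 5.3.

## Appendix B. Proof of the Obstruction

The algebra $\mathfrak s$ is reductive in $g$, so it acts semisimply on $\mathfrak L_-$. We may therefore choose $Z$ in (A.1) to be $\mathfrak s$-stable. Then $N$ is an $\mathfrak s$-module, and (A.2) identifies $M/\mathcal AM$ with the graded space of $\mathfrak s$-coinvariants of ${\rm Sym}(Z)\otimes V$. We regard ${\rm Sym}(Z)$ as the polynomial ring on $\Omega$.

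In (2.4), only terms with two negative modes can raise the filtration by two, and these terms sum to $\sum_{\theta_\alpha>0}Y_\alpha Y^\alpha$. In top degree all modes commute, and $\pi$ replaces each mode by its $Z$-component. Hence

$$\pi\big((L^{(i)}_{-1})^mv\big)=q_i^{\,m}\otimes v+(\text{terms of degree less than }2m). \tag{B.1}$$

The polynomial $q_i^m$ is non-zero and $\mathfrak s$-invariant. By semisimplicity, some invariant functional on ${\rm Sym}^{2m}(Z)$ is non-zero on it. Since $v\notin\mathfrak sV$, some invariant functional on $V$ is non-zero on $v$. The product of these functionals shows that $q_i^m\otimes v$ survives in the coinvariants. The classes (B.1) thus have distinct degrees and are linearly independent.

## Appendix C. Existence of $\Phi$

We use a group version of Plemelj's solution of the Riemann-Hilbert problem. Choose any semisimple logarithms $\lambda_i$ of the $h_i$. The local frames $t_i^{\lambda_i}$ extend the flat $G_{\rm ad}$-bundle to a holomorphic bundle on the sphere. Up to normalization, a function of the form (7.1) is a global section of this bundle.

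By Grothendieck's theorem there is a section $\Phi_1$ over $\mathbb C$ which is meromorphic at infinity. There, with $t=t_0$, we have $\Phi_1=t^{\lambda_0}\gamma(t)$ for some $\gamma\in G_{\rm ad}((t))$.

Fix a maximal torus whose Lie algebra contains $\lambda_0$. The Birkhoff decomposition (Ref. [25], Ch. 8) gives $\gamma=b\,t^\nu p$. Here $\nu$ is a cocharacter of the torus, $p\in G_{\rm ad}[z]$, and $b$ lies in the pro-unipotent group of the positive affine roots.

Only finitely many positive affine roots become negative under conjugation by $t^{-\nu}$. Factor $b=b_1b_2$, with $b_2$ in the subgroup of these roots and $b_1$ in the subgroup of the remaining ones. Then

$$\gamma=t^\nu\,\tilde\gamma\,p',\qquad\tilde\gamma=t^{-\nu}b_1t^\nu\in G_{\rm ad}[[t]],\qquad p'=t^{-\nu}b_2t^\nu p\in G_{\rm ad}[z]. \tag{C.1}$$

The function $\Phi=\Phi_1\,p'^{-1}\tilde\gamma(0)^{-1}$ has the form (7.1), with $\lambda_0$ replaced by $\lambda_0+\nu$. This is another logarithm of $h_0$.

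With these logarithms the bundle is trivial. It remains trivial when the $z_i$ move slightly, since $H^1(\mathbb P^1,\mathcal O)=0$. The section normalized by $\gamma_0(0)=1$ is unique and depends holomorphically on the $z_i$.
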